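\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\rn}{\boldsymbol}
\newcommand{\prob}[1]{\mathbf{P}\!\left[#1\right]}
\newcommand{\expect}[1]{\mathbf{E}\!\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\FDF}{\mathrm{FDF}}
\newcommand{\N}{\bar N}

\title{A Short Proof of Razborov's Theorem on the Fon-der-Flaass
Construction for Tur\'an's $(3,4)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tur\'an's $(3,4)$-conjecture asserts that a 3-graph in which every four
vertices span an edge has edge density at least $4/9-o(1)$. Fon-der-Flaass
(1988) obtained such a 3-graph from every oriented graph $\Gamma$ with no
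induced directed 4-cycle. Razborov (2010) confirmed the conjecture for these
3-graphs in each of two cases:
\begin{itemize}
\item $\Gamma$ is an orientation of a complete multipartite graph;
\item $\Gamma$ has edge density at least $2/3-\epsilon$, for a small absolute
constant $\epsilon>0$.
\end{itemize}
His proof uses flag algebras and a semidefinite certificate found by computer.
We give a short elementary proof that can be checked entirely by hand. It
yields an explicit $\epsilon$, and it also covers the stable form of the
theorem.
\end{abstract}

\section{Introduction}

The theorems of Mantel \cite{Man} and Tur\'an \cite{Tur} tell us how sparse a
graph without large independent sets can be. For 3-uniform hypergraphs
(\emph{3-graphs}) the first case of the same question is still unanswered: how
small can the edge density be if every four vertices span an edge? Tur\'an
conjectured that the asymptotic answer is $4/9$. Chung and Lu \cite{ChL} proved
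the lower bound $(9-\sqrt{17})/12\approx 0.4064$. Razborov \cite{turan} reached
$0.4383$ with his flag algebras \cite{flag}, and a much larger computation of
this kind has recently given $0.4422$ \cite{JPILY}.

Tur\'an's example of density $4/9$ is far from unique: Brown \cite{Bro} and
Kostochka \cite{Kos} found many others. Fon-der-Flaass \cite{Fon} traced these
examples to one source. He associated a 3-graph $\FDF(\Gamma)$ with every
oriented graph $\Gamma$. When $\Gamma$ has no induced directed 4-cycle, he
showed that every four vertices of $\FDF(\Gamma)$ span an edge and that its
density is at least $3/7-o(1)$. Razborov \cite{fdf} raised this to $7/16-o(1)$.
His main theorem gives the optimal bound $4/9-o(1)$ when the graph underlying
$\Gamma$ is complete multipartite, and also when it has density at least
$2/3-\epsilon$. Each of these two classes contains all the
Tur\'an--Brown--Kostochka examples. The first case was later applied in
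\cite{forb} to general 3-graphs with three additional forbidden subgraphs.

Phan \cite{Phan} has derived the bound $7/16$ without flag algebras. That
argument makes no use of the condition on 4-cycles, and without this condition
$7/16$ cannot be improved \cite[Section 4]{fdf}. For the $4/9$ theorem we know
of no proof other than the original one. The purpose of this note is to give a
simpler one.

\medskip
We keep Razborov's plan. A counting identity splits the density of
$\FDF(\Gamma)$ into a loss, which depends only on the underlying graph, and a
gain, which comes from out-degrees different from $1/3$ (degrees and sizes are
relative). If the loss is positive, a suitable edge defines a 3-coloring with a
class of size $1/3-s$, and the loss is at most $\frac34s^3$. The other two
classes span an almost complete bipartite graph, in which one finds enough
vertices of low out-degree to gain nearly $s^3$. The identity, this plan, the
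choice of the edge in the multipartite case and the final integration all come
from \cite{fdf}.

Nearly all the work in \cite{fdf} goes into two steps, and we replace both.
\begin{enumerate}
\item The coloring is analyzed there by two computer-found inequalities over
357 colored graphs. One of them is certified by eight positive semidefinite
matrices, six of size $12\times12$. We use the concavity of $z(1-z)$ and an
averaging argument. The errors of the coloring are charged to triples spanning
exactly one edge, in the spirit of the pivot algorithm for correlation
clustering of Ailon, Charikar and Newman \cite{ACN}.

\item The vertices of low out-degree are found there by tracking the errors of
the coloring through several pages of estimates on random homomorphisms. We
take a random sample that is too small to contain any error, but large enough
to contain a directed cycle if no out-degree is low. Finding cycles by such
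sampling is the idea behind the acyclicity test of Bender and Ron \cite{BeR}.
\end{enumerate}
The proof itself uses no result from any of these papers.

\medskip
Section \ref{prel} fixes notation and states the theorem. Section
\ref{warm-up} contains two short calculations, Section \ref{main:sec} completes
the proof, and Section \ref{concl} comments on its limits.

\section{Preliminaries} \label{prel}

An \emph{orgraph} is an orientation of a finite simple graph. We write $u\to v$
for an edge directed from $u$ to $v$, and $u\sim v$ if $u\to v$ or $v\to u$. The
directed 4-cycle is denoted by $\vec C_4$, and the orgraph with three vertices
and one edge by $\bar P_3$. An orgraph is \emph{$H$-free} if it has no
\emph{induced} copy of $H$. Thus it is $\bar P_3$-free exactly when its
underlying graph is complete multipartite.

The 3-graph $\FDF(\Gamma)$ has the same vertices as the orgraph $\Gamma$. Three
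vertices form an edge in it if one of them sends edges to both others, or if
one of them is adjacent to neither of the others. The \emph{density} of a
3-graph on $n$ vertices is its number of edges divided by $\binom n3$.

\subsection{Notation} \label{names}

Let $\Gamma$ have vertex set $V$, where $|V|=n$. The \emph{measure} of
$X\subseteq V$ is $\mu(X)\df|X|/n$. The letters $\rn u,\rn v,\rn w$ denote
independent uniformly random vertices, and $\expect{g}$ is the average of a
function $g$ on $V$. Let $\N(v)\df\{w\in V: w\not\sim v\}$ be the set of
non-neighbors of $v$, which includes $v$ itself. Put
\[
\alpha(v)\df\mu(\{w: v\to w\}),\qquad \nu(v)\df\mu(\N(v)),\qquad
x(v)\df\nu(v)-\tfrac13,
\]
\[
\rho\df\prob{\rn u\sim\rn v},\qquad
q\df\prob{\rn u\sim\rn v,\ \rn w\not\sim\rn u,\ \rn w\not\sim\rn v}.
\]
Then
\begin{equation}\label{rho}
\rho=2\,\expect{\alpha}=1-\expect{\nu}=\tfrac23-\expect{x}.
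\end{equation}

A \emph{coloring} is a partition $V=V_0\cup V_1\cup V_2$ into possibly empty
classes. Two vertices form a \emph{bad pair} if they are adjacent and lie in
the same class, or are non-adjacent and lie in different classes. For a given
coloring, let
\[
s\df\tfrac13-\mu(V_0),\qquad
\kappa\df\prob{\rn u,\rn v\text{ lie in }V_1\cup V_2\text{ and form a bad pair}}.
\]
Let $p(v)$ be the measure of the class of $v$. Let $d^+(v)$ be the measure of
the non-neighbors of $v$ outside this class, and $d^-(v)$ the measure of its
neighbors inside this class. Then
\begin{equation}\label{degrees}
\nu=p+d^+-d^-\qquad\text{and}\qquad \kappa\le\expect{d^++d^-}.
\end{equation}

\subsection{The main result and the related conjecture}

The special case of Tur\'an's conjecture studied in \cite{fdf} is the
following.

\begin{conjecture}[Fon-der-Flaass conjecture] \label{conj}
If $\Gamma$ is a $\vec C_4$-free orgraph on $n$ vertices, then $\FDF(\Gamma)$
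has density at least $4/9-o(1)$ as $n\to\infty$.
\end{conjecture}

We prove Razborov's theorem first in a finite form.

\begin{theorem} \label{main}
Let $\Gamma$ be a $\vec C_4$-free orgraph on $n\ge3$ vertices. Suppose that
\begin{itemize}
\item[\rm(a)] the underlying graph of $\Gamma$ is complete multipartite, or
\item[\rm(b)] $\rho\ge 2/3-10^{-14}$.
\end{itemize}
Then $\FDF(\Gamma)$ has density at least $4/9-3/n$.
\end{theorem}

The stable form follows from it.

\begin{corollary} \label{stable}
Let $\Gamma_1,\Gamma_2,\ldots$ be orgraphs whose orders tend to infinity and in
which the density of induced copies of $\vec C_4$ tends to $0$. Suppose that
\begin{itemize}
\item[\rm(a)] the density of induced copies of $\bar P_3$ tends to $0$, or
\item[\rm(b)] $\liminf_m\rho(\Gamma_m)>2/3-10^{-14}$.
\end{itemize}
Then $\FDF(\Gamma_m)$ has density at least $4/9-o(1)$.
\end{corollary}

In \cite[Theorem 2.3]{fdf} the result is phrased for positive homomorphisms of
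the flag algebra of $\vec C_4$-free orgraphs. These are exactly the limits of
induced subgraph densities along convergent sequences of such orgraphs
\cite[Theorem 3.3]{flag}. So Corollary \ref{stable} contains that theorem, with
any $\epsilon<10^{-14}$, as well as the stable version described in the
introduction of \cite{fdf}.

\section{Warm-up: two calculations} \label{warm-up}

In this section $\Gamma$ is any orgraph on $n\ge3$ vertices. The loss mentioned
in the introduction is
\begin{equation}\label{f_def}
f\df\expect{\nu(1-\nu)}-\tfrac29-2q=\tfrac13\expect{x}-\expect{x^2}-2q.
\end{equation}
The first lemma is the identity of \cite[Section 3]{fdf}, written in terms of
degrees.

\begin{lemma} \label{identity}
The density of $\FDF(\Gamma)$ is at least
\[
\frac49+3\,\expect{(\alpha-1/3)^2}-f-\frac3n.
\]
\end{lemma}

\begin{proof}
The probability that one of $\rn u,\rn v,\rn w$ sends edges to both others is
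$3\expect{\alpha^2}$, because at most one of them can do so. The probability
that one of them is adjacent to neither of the others is $\expect{\nu^2}+2q$:
either $\rn u$ has this property, or the only adjacent pair is $\rn u\rn v$, or
it is $\rn u\rn w$. These two events are disjoint. By \eqref{rho}, their union
has probability
\[
3\expect{\alpha^2}+\expect{\nu^2}+2q
=3\expect{(\alpha-1/3)^2}+\tfrac23-\expect{\nu(1-\nu)}+2q,
\]
which equals $\frac49+3\expect{(\alpha-1/3)^2}-f$. When the three vertices are
distinct, this union is the event that they form an edge of $\FDF(\Gamma)$.
They fail to be distinct with probability at most $3/n$.
\end{proof}

\begin{lemma} \label{tangent}
Every coloring with $s\ge0$ satisfies
\[
f\le\tfrac34s^3+\expect{(1-2p)(d^+-d^-)}-2q.
\]
\end{lemma}

\begin{proof}
The concave function $z(1-z)$ lies below its tangent at $p$, so \eqref{degrees}
gives
\[
\nu(1-\nu)\le p(1-p)+(1-2p)(d^+-d^-).
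\]
Write $\mu(V_i)=\frac13+t_i$, so that $t_0=-s$ and $t_1+t_2=s$. Then
\[
\expect{p(1-p)}=\sum_{i=0}^2\left(\tfrac13+t_i\right)^2\left(\tfrac23-t_i\right)
=\tfrac29-\sum_{i=0}^2t_i^3=\tfrac29+3st_1t_2\le\tfrac29+\tfrac34s^3.
\]
Now substitute into \eqref{f_def}.
\end{proof}

\section{Proof of the Main Result} \label{main:sec}

Let $\Gamma$ be as in Theorem \ref{main}. By Lemma \ref{identity}, it is enough
to prove
\begin{equation}\label{goal}
3\,\expect{(\alpha-1/3)^2}\ge f,
\end{equation}
so we may assume that $f>0$.

\subsection{Choosing the coloring} \label{good_coloring}

The idea in case (b) is as follows. The non-neighborhoods of the ends of a
typical edge define a nearly balanced coloring, and for a suitable edge
$\expect{d^+}$ is at most about $4q$. In Lemma \ref{tangent} this term has a
coefficient close to $1/3$, so the term $-2q$ pays for it with room to spare.

\begin{lemma} \label{coloring}
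There is a coloring with $s>0$ and $f\le\frac34s^3$ such that $\kappa=0$ in
case {\rm(a)}, while $s\le10^{-6}$ and $\kappa\le6s^3$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
\textbf{Case (a).} The neighbors of $u$ have measure $\frac23-x(u)$. Hence, by
\eqref{f_def},
\[
\expect{\ind{\rn u\sim\rn v}\,(x(\rn u)+x(\rn v))}
=2\,\expect{x\left(\tfrac23-x\right)}=4f+8q+2\,\expect{x^2}>0.
\]
Choose $u\sim v$ with $x(u)+x(v)>0$. The sets $V_1\df\N(u)$ and $V_2\df\N(v)$
are two different parts of the multipartite graph. Let $V_0$ consist of the
remaining vertices. Then $s=x(u)+x(v)>0$, $\kappa=0$ and $d^+\equiv0$. Moreover,
$d^-$ vanishes outside $V_0$, and $1-2p>0$ on $V_0$. So Lemma \ref{tangent}
gives $f\le\frac34s^3$.

\medskip\noindent
\textbf{Case (b).} From $f>0$, \eqref{f_def} and \eqref{rho} we get
$\expect{x^2}+2q<\frac13\expect{x}\le\frac13\cdot10^{-14}$. Let
\[
Z(u,v)\df|x(u)|+|x(v)|+\mu(\N(u)\cap\N(v)),
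\]
and call $(u,v)$ \emph{typical} if $u\sim v$ and $Z(u,v)\le10^{-6}$. By
Cauchy--Schwarz and $\mu\le1$, we have
$Z(u,v)^2\le3\bigl(x(u)^2+x(v)^2+\mu(\N(u)\cap\N(v))\bigr)$. Therefore
\[
\expect{\ind{\rn u\sim\rn v}\,Z(\rn u,\rn v)^2}\le6\,\expect{x^2}+3q
\le2\cdot10^{-14}.
\]
By Markov's inequality, $(\rn u,\rn v)$ is typical with probability at least
$\rho-0.02>0.64$.

Next, count the non-adjacent pairs that leave $\N(u)$:
\[
r(u)\df\prob{\rn w\in\N(u),\ \rn v\notin\N(u),\ \rn w\not\sim\rn v}.
\]
By the definition of $q$, we have $\expect{r}=q$. Being typical is a symmetric
relation, and the neighbors of any vertex in a typical pair have measure at most
$\frac23+10^{-6}<0.67$. Consequently
\[
\expect{\ind{(\rn u,\rn v)\text{ typical}}\,(r(\rn u)+r(\rn v))}\le2\cdot0.67\,q.
\]
Since $2\cdot0.67/0.64<2.1$, we can fix a typical pair $(u,v)$ with
$r(u)+r(v)\le2.1\,q$.

Take as color classes the three sets
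\[
\N(u),\qquad \N(v)\setminus\N(u),\qquad V\setminus(\N(u)\cup\N(v)),
\]
numbered so that $V_0$ is a smallest one. Each has measure within
$Z(u,v)\le10^{-6}$ of $1/3$. Hence $0\le s\le10^{-6}$, and
$0.33\le1-2p\le0.34$ everywhere. Any two vertices in different classes are
separated by $\N(u)$ or by $\N(v)$, so
\[
\expect{d^+}\le2\,(r(u)+r(v))\le4.2\,q.
\]
In particular $2q\ge0.47\,\expect{d^+}$. Lemma \ref{tangent} and
\eqref{degrees} now give
\[
0<f\le\tfrac34s^3+(0.34-0.47)\,\expect{d^+}-0.33\,\expect{d^-}
\le\tfrac34s^3-\tfrac18\kappa.
\]
Thus $s>0$, $f\le\frac34s^3$ and $\kappa\le6s^3$.
\end{proof}

\subsection{Sampling for vertices of low out-degree} \label{low_out_degree}

Fix the coloring given by Lemma \ref{coloring}. A random sample of much fewer
than $s^{-3/2}$ vertices of $V_1\cup V_2$ is unlikely to contain a bad pair,
whereas a sample of order $s^{-1}\log(1/s)$ already detects out-degrees of order
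$s$. The next lemma uses the gap between these two sizes. It is the only place
where $\vec C_4$-freeness is needed.

\begin{lemma} \label{sink}
Every $W\subseteq V_1\cup V_2$ with $\mu(W)\ge2/3$ contains a vertex with at
most $sn/11$ out-neighbors in $W$.
\end{lemma}

\begin{proof}
Suppose not. Choose $k$ vertices of $W$ independently and uniformly. The
probability that two of them form a bad pair, or that one of them has no
out-neighbor among the others, is at most
\begin{equation}\label{union}
\binom k2\frac{\kappa}{\mu(W)^2}+k\left(1-\frac s{11}\right)^{k-1}
\le\frac98k^2\kappa+k\,e^{-(k-1)s/11}.
\end{equation}
This is less than $1$ for a suitable $k$. In case (a) we have $\kappa=0$, and
any large $k$ will do. In case (b) put $y\df s^{-1/2}\ge1000$ and
$k\df\lceil y^3/3\rceil+1\le0.34\,y^3$. Since $\kappa\le6y^{-6}$, the bound
\eqref{union} is at most
\[
\tfrac98\cdot0.34^2\cdot6+y^3e^{-y/33}\le0.79+10^9e^{-30}<1.
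\]

So some non-empty $S\subseteq W$ contains no bad pair, and each of its vertices
has an out-neighbor in $S$. Thus $S$ induces an orientation of a complete
bipartite graph, and this orientation contains a directed cycle. Let
$c_1\to c_2\to c_3\to c_4\to\cdots$ be a shortest one; its length is even and at
least 4. The vertices $c_1$ and $c_4$ have different colors, so they are
adjacent. An edge $c_1\to c_4$ would give a shorter cycle, so $c_4\to c_1$.
Since $c_1\not\sim c_3$ and $c_2\not\sim c_4$, we have found an induced
$\vec C_4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with $W=V_1\cup V_2$, which has measure $\frac23+s$, and repeatedly remove
from $W$ a vertex given by Lemma \ref{sink}. This produces distinct vertices
$v_j$ for all integers $0\le j\le sn$. Apart from at most $sn/11$ exceptions,
the out-neighbors of $v_j$ lie in $V_0\cup\{v_0,\ldots,v_{j-1}\}$. With
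$t\df\frac{10}{11}s$, this means that
\[
\alpha(v_j)\le\left(\frac13-s\right)+\frac jn+\frac s{11}
=\frac13-\left(t-\frac jn\right).
\]
Hence
\[
3\,\expect{(\alpha-1/3)^2}\ge\frac3n\sum_{0\le j<tn}\left(t-\frac jn\right)^2
\ge3\int_0^t(t-z)^2\,dz=\frac{1000}{1331}s^3\ge\frac34s^3\ge f.
\]
This is \eqref{goal}, and the theorem follows.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Corollary \ref{stable}]
Fix a large integer $\ell$, and let $\rn\Delta$ be the orgraph induced by
$\Gamma_m$ on a uniformly random set of $\ell$ vertices. The expected density of
$\FDF(\rn\Delta)$ equals the density of $\FDF(\Gamma_m)$.

By the union bound, with probability tending to $1$ as $m\to\infty$, the orgraph
$\rn\Delta$ is $\vec C_4$-free, and in case (a) it is also $\bar P_3$-free. In
case (b), $\rho(\rn\Delta)$ has mean $\rho(\Gamma_m)+O(1/\ell)$ and variance
$O(1/\ell)$. By Chebyshev's inequality, for large $m$ it is at least
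$2/3-10^{-14}$ with probability $1-O(1/\ell)$, where the implied constant
depends only on $\liminf_m\rho(\Gamma_m)$.

In both cases, Theorem \ref{main} applied to $\rn\Delta$ shows that the lower
limit of the density of $\FDF(\Gamma_m)$ is at least
$(1-O(1/\ell))(4/9-3/\ell)$. Let $\ell\to\infty$.
\end{proof}

\section{Conclusion} \label{concl}

We have not proved Conjecture \ref{conj}, and we have not tried to optimize the
constant $10^{-14}$. The density assumption serves two purposes in the argument.
It makes the coloring nearly balanced, which keeps the coefficient $1-2p$ in
Lemma \ref{tangent} close to $1/3$. It also makes $s$ small, which leaves room
for a sample size in \eqref{union}. To reach the full conjecture along these
lines, one would have to handle unbalanced colorings whose bad pairs are too
frequent to be avoided by sampling.

\end{document}
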